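# The term scheme of two-electron atoms: shell structure and absence of accidental degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two electrons around a fixed nucleus of charge $Z$, and study the multiplicities of all the eigenvalues below the ionization threshold. We first show that for every $Z\ge2$, helium included, the excited levels fall into disjoint shells. The $n$-th shell contains exactly one singlet and one triplet term for each angular momentum $l<n$, and their effective quantum numbers lie in $[n-0.65,\,n+0.34]$. We then prove that for all $Z>1$ outside a countable set there is no accidental degeneracy: each eigenspace is irreducible under rotations, parity and spin. Finally we show that the exceptional set is not empty.

## 1. Introduction

This paper deals with the multiplicities of the bound states of helium and of the positive ions with two electrons. The symmetries of an atom force its levels to be degenerate. Since W. Heisenberg [9] and E. Wigner [19] it has been assumed that, hydrogen apart, any further degeneracy is an accident; such cases are for instance set aside as "non-generic" in [7, Section 2]. Once the number of electrons is fixed, the only parameter of an atom is its nuclear charge. One would therefore like to know whether the assumption holds for generic values of that charge, and whether the usual labels $1s\,nl$ describe the exact spectrum.

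The existence of infinitely many bound states goes back to T. Kato [12] and G. Zhislin [20]. Low-lying levels have been enclosed by N. Bazley [2] and many authors after him (see [17] and the references there). R. N. Hill [10] extended Bazley's method to an infinite-dimensional projection, in order to show that $\mathrm H^-$ has a single bound state. We refer to M. Marmorino [15] for an application of such projections to helium, and to H. Liang [14] for a recent reduction to one dimension in the case of $\mathrm{He}^-$. The closest result on multiplicities is that of G. Friesecke and B. Goddard [7], who determine finitely many low-lying eigenspaces, for up to ten electrons, when $Z$ is large enough. We know of no result giving the multiplicities of the whole discrete spectrum of a neutral atom or positive ion with more than one electron.

We obtain here such a description for two electrons. Theorem 1 establishes the shell structure for every $Z\ge2$. Theorem 2 rules out accidental degeneracies for all but countably many $Z>1$, and Theorem 3 shows that some values of $Z$ must indeed be excluded. For a prescribed charge such as $Z=2$, our results leave open the possibility that two terms of the same shell, with different symmetries, have the same energy. We do not discuss embedded eigenvalues, nor the motion of the nucleus.

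### 1.1. The observed spectrum

In atomic units, the excited levels of a two-electron atom are written
$$-\frac{Z^2}{2}-\frac{(Z-1)^2}{2\nu^2},$$
where $\nu$ is called the effective quantum number. They form series, indexed by the angular momentum $l$ (denoted $S,P,D,\dots$) and by the spin, singlet or triplet. Along each series the quantum defect $n-\nu$ is nearly constant. For helium it is about $0.30$, $0.14$, $0.07$ and $-0.01$ in the series $^3S$, $^1S$, $^3P$ and $^1P$, and much smaller in the others (see [4], [5]).

### 1.2. The mathematical model

After rescaling lengths by $1/Z$ and energies by $Z^2$, the Hamiltonian becomes
$$H(\lambda)=h\otimes1+1\otimes h+\frac{\lambda}{|x_1-x_2|},\qquad h=-\frac12\Delta-\frac1{|x|},\qquad \lambda=\frac1Z .$$
It is self-adjoint on $H^2(\mathbf R^6)$, with essential spectrum $[-\frac12,\infty)$ (see [16, Theorem XIII.17]). Throughout the paper we set
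$$z=1-\lambda .$$

We denote by $\mathcal H_l^\pm$ the space of functions in $L^2(\mathbf R^6)$ with total angular momentum $l$, magnetic number $0$ and parity $(-1)^l$, which are symmetric ($+$, singlet) or antisymmetric ($-$, triplet) in $(x_1,x_2)$. An eigenvector in $\mathcal H_l^\pm$ generates, under rotations and with spin included, an irreducible multiplet called a *term*. We shall see in Paragraph 2.1 that the opposite parity carries no spectrum below $-\frac12$. All functions may be taken real.

Let $E_{nl}^\pm(\lambda)$ be the min-max values of $H(\lambda)$ in $\mathcal H_l^\pm$, in nondecreasing order. They are numbered from $n=l+1$, except in $\mathcal H_0^-$ where we start from $n=2$, so that $E_{nl}^\pm(0)=-\frac12-\frac1{2n^2}$. When $E_{nl}^\pm<-\frac12$, it is an eigenvalue, and we define $\nu_{nl}^\pm>0$ by
$$E_{nl}^\pm=-\frac12-\frac{z^2}{2(\nu_{nl}^\pm)^2}.$$

### 1.3. Orders of magnitude

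The repulsion moves the $n$-th level by about $\lambda n^{-2}$, whereas consecutive shells are only about $n^{-3}$ apart. A direct perturbation argument around $\lambda=0$ thus covers finitely many shells for each $Z$. Moreover $\lambda=\frac12$ for helium, which is not small. We shall therefore compare $H(\lambda)$ with the screened Coulomb operators
$$C_\sigma=-\frac12\partial_r^2+\frac{\sigma(\sigma+1)}{2r^2}-\frac zr,\qquad \sigma\ge0,$$
with form domain $H_0^1(0,\infty)$. Their eigenvalues are $-z^2/\big(2(k+\sigma)^2\big)$, $k\ge1$.

## 2. Singly excited states

This section reduces the problem to one radial variable. We first describe the states in which one electron occupies the orbital $1s$, then estimate the exchange terms. The last paragraph turns the orthogonality to that orbital into a repulsive potential.

### 2.1. Reduction to one dimension

Let $\varphi=\pi^{-1/2}e^{-|x|}$ be the ground state of $h$, and set
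$$u_0=2re^{-r},\qquad h_l=-\frac12\partial_r^2+\frac{l(l+1)}{2r^2}-\frac1r,\qquad Q_u(r)=\int_0^ru_0u .$$
Let $\Pi$ be the orthogonal projection onto the functions $\varphi\otimes f_1+f_2\otimes\varphi$. It commutes with $H(0)$ and with the symmetries, and $H(0)\ge-\frac14$ on $\operatorname{Ker}\Pi$. Functions of angular momentum $l$ and parity $(-1)^{l+1}$ belong to $\operatorname{Ker}\Pi$, so $H(\lambda)\ge-\frac14$ on them. The space $\Pi\mathcal H_l^\pm$ consists of the functions
$$F_u=\frac{\varphi\otimes f\pm f\otimes\varphi}{\sqrt2},\qquad f=\frac{u(r)}rY_{l0},\qquad u\in L^2(0,\infty).$$

The averages of $|x-y|^{-1}$ and of $|x-y|$ against $\varphi^2(y)\,dy$ are respectively
$$J(r)=\frac1r-e^{-2r}\Big(1+\frac1r\Big),\qquad M(r)=r+\frac1r-e^{-2r}\Big(\frac12+\frac1r\Big).$$
The Legendre expansions of these two kernels give
$$\langle F_u,|x_1-x_2|^{-1}F_u\rangle=\int Ju^2\pm K_l(u),\qquad \langle F_u,|x_1-x_2|F_u\rangle=\int Mu^2\pm X_l(u),$$
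where, with $r_<=\min(r,r')$ and $r_>=\max(r,r')$,
$$K_l(u)=\frac1{2l+1}\iint\frac{r_<^l}{r_>^{l+1}}\,(u_0u)(r)\,(u_0u)(r')\,dr\,dr',$$
$$X_l(u)=\frac1{2l+1}\iint\Big(\frac{r_<^{l+2}}{(2l+3)r_>^{l+1}}-\frac{r_<^l}{(2l-1)r_>^{l-1}}\Big)(u_0u)(r)\,(u_0u)(r')\,dr\,dr'.$$

For $\varepsilon<0$ we write $q_\varepsilon(\psi)=\langle\psi,(H(\lambda)+\frac12-\varepsilon)\psi\rangle$. Upper bounds will come from the identity
$$q_\varepsilon(F_u)=\langle u,(h_l+\lambda J-\varepsilon)u\rangle\pm\lambda K_l(u)\mp\delta_{l0}\big(\tfrac12+\varepsilon\big)\langle u_0,u\rangle^2. \tag{2.1}$$

For lower bounds we follow Bazley [2] and Hill [10]. Let $\psi\in\mathcal H_l^\pm\cap H^1$ and $\Pi\psi=F_u$, and assume that $u\perp u_0$ if $l=0$. Expanding a square gives
$$\langle\psi,|x_1-x_2|^{-1}\psi\rangle\ge2\langle\psi,F_g\rangle-\langle F_g,|x_1-x_2|F_g\rangle .$$
Since $\langle\psi,F_g\rangle=\langle u,g\rangle$, and since $H(0)+\frac12-\varepsilon\geq0$ on $\operatorname{Ker}\Pi$, we obtain for every $g$ such that $\int Mg^2<\infty$
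$$q_\varepsilon(\psi)\ge\langle u,(h_l-\varepsilon)u\rangle+\lambda\Big(2\langle u,g\rangle-\int Mg^2\mp X_l(g)\Big). \tag{2.2}$$

We use the min-max principle in the following form. The *index* of a quadratic form is the largest dimension of a subspace on which it is negative definite. If $\psi\mapsto v$ is linear and $q'(v)\le q(\psi)$, then the index of $q$ is at most that of $q'$.

### 2.2. The exchange terms

**Lemma 2.1.** *Let $D_l=-\partial_r^2+l(l+1)/r^2$.*

(i) *For all $l\ge0$,*
$$K_l(u)=4\sup_w\frac{\langle e^{-r}u,w\rangle^2}{\langle w,D_lw\rangle}\le\frac{16}{(2l+1)^2}\int r^2e^{-2r}u^2 .$$

(ii) *If $l\ge1$, then $|X_l(g)|\le\frac12\|g\|^2$.*

(iii) *If $g\perp u_0$, then $0\le-X_0(g)\le\frac89\int Q_g^2$. If $Mg\perp u_0$, then $X_0(g)\le0$.*

*Proof.* (i) The Green function of $D_l$ is $r_<^{l+1}r_>^{-l}/(2l+1)$, so $K_l(u)=4\langle e^{-r}u,D_l^{-1}e^{-r}u\rangle$. The bound follows from Hardy's inequality $D_l\ge(l+\frac12)^2/r^2$.

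(ii) For $l\ge1$ the bracket in the definition of $X_l$ lies in $[-r_<,0]$, and $r_<\le\sqrt{rr'}$. Hence
$$|X_l(g)|\le\tfrac13\Big(\int\sqrt r\,u_0|g|\Big)^2\le\tfrac12\|g\|^2,$$
because $\int ru_0^2=\frac32$.

(iii) We have $X_0(g)=\iint\rho(x)|x-y|\rho(y)$, where $\rho=u_0g/(4\pi r^2)$. If $g\perp u_0$, the Coulomb potential of $\rho$ is $\Phi(r)=\int_r^\infty Q_g(s)s^{-2}ds$, and it decays exponentially. From $-\Delta\Phi=4\pi\rho$ and $\Delta|x|=2/|x|$ we get $X_0(g)=-2\int r^2\Phi^2dr$. Hardy's inequality $\int r^2\Phi^2\le\frac49\int r^4\Phi'^2$ then gives the first claim.

If $Mg\perp u_0$, then $g$ and $u_0$ are orthogonal for the bilinear form associated with $X_0$. With $c=\langle u_0,g\rangle$ we find $X_0(g)+c^2X_0(u_0)=X_0(g-cu_0)\le0$, while $X_0(u_0)>0$. ∎

### 2.3. Removing the orbital $1s$

We define
$$I(r)=\int_0^ru_0^2=1-e^{-2r}(1+2r+2r^2),\qquad B=-(\log I)'',\qquad Tu=u-\frac{u_0Q_u}{I}.$$
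The map $T$ is the transformation of P. Abraham and H. Moses [1]. We recall its properties with their proofs. Formula (2.3) will be essential: it shows that $T$ moves mass outwards.

**Proposition 2.2.** (i) *$T$ is unitary from $u_0^\perp$ onto $L^2(0,\infty)$. If $w\ge0$ is $C^1$ on $[0,\infty)$ with bounded derivative, then for $u\perp u_0$*
$$\int wu^2=\int w\,(Tu)^2-\int w'\,\frac{Q_u^2}I . \tag{2.3}$$

(ii) *If $u\in H_0^1\cap u_0^\perp$, then $Tu\in H^1_0$ and $\langle u,h_0u\rangle=\langle Tu,(h_0+B)Tu\rangle$.*

(iii) *One has $B>0$, $\ \frac3{r^2}-\frac13\le B\le\frac3{r^2}$, and $M'\ge\frac89I$.*

*Proof.* • A direct computation gives $(Tu)^2=u^2-(Q_u^2/I)'$. The function $Q_u^2/I$ is at most $\int_0^ru^2$, and it decays exponentially when $u\perp u_0$. This proves (2.3), and in particular $T$ is an isometry.

For $v\in C_c(0,\infty)$, let $A(r)=\int_r^\infty u_0v/I$ and $g=v-u_0A$. Then $Q_g=-IA$, so $g\perp u_0$ and $Tg=v$. Hence $T$ is onto.

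• Let us next prove (iii). Writing $I=4r^3\int_0^1t^2e^{-2rt}dt$, we find $B=3/r^2-4\operatorname{Var}f$, where $f$ is the probability density on $[0,1]$ proportional to $t^2e^{-2rt}$. Let $\tilde f$ be the density proportional to $e^{ct}$ which has the same mean. As $\log(f/\tilde f)$ is concave, $f-\tilde f$ is nonnegative on an interval $[t_1,t_2]$ and nonpositive outside. Therefore $\int(t-t_1)(t-t_2)(f-\tilde f)\le0$, that is,
$$\operatorname{Var}f\le\operatorname{Var}\tilde f=\frac1{c^2}-\frac1{4\sinh^2(c/2)}\le\frac1{12}.$$
This gives the bounds on $B$, and its positivity for $r\le1$. For $r\ge1$, positivity follows from $B=\frac{I'}I\big(\frac{I'}I+2-\frac2r\big)$.

For the last inequality we compute
$$9r^2e^{2r}\big(M'-\tfrac89I\big)=9+18r+17r^2+16r^3+16r^4-(9-r^2)e^{2r},$$
which is clearly positive if $r\ge3$. The Taylor coefficients of $(9-r^2)e^{2r}$ are $2^{j-2}(36-j(j-1))/j!$, and they are negative for $j\ge7$. The right-hand side is thus at least $6r^3+12r^4-\frac{16}{15}r^5-\frac2{15}r^6$, which is positive on $(0,3]$.

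• To prove (ii), set $y=u_0/I$. Then $(h_0+B)y=-\frac12y$ and $(yu_0)'=-B$. Let $u$ belong to $(C_c^\infty(0,\infty)+\mathbf Ru_0)\cap u_0^\perp$, so that $Tu$ vanishes near $0$ and decays exponentially. Using $Q_{h_0u}=-\frac12Q_u-\frac12(u_0u'-u_0'u)$, we obtain
$$(h_0+B)Tu-Th_0u=\big(B+(yu_0)'\big)u=0 .$$
This gives the identity for such $u$, and these functions are dense in $H^1_0\cap u_0^\perp$. By (iii) and Hardy's inequality, the forms of $h_0+1$ and $h_0+B+1$ are both equivalent to the square of the $H^1_0$ norm. The general case follows. ∎

## 3. The shell structure

We now enclose each eigenvalue in an interval short enough to separate it from its neighbours in the same series. The series with $l\ge1$ are the easiest, thanks to the centrifugal barrier. For $l=0$ the role of that barrier is played by $B$.

### 3.1. Statement of the result

**Theorem 1 (Shell structure for all $Z\ge2$).** *Let $n\ge2$ and $0\le l<n$.*

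• *If $Z\ge2$, then $E_{nl}^\pm$ is a simple eigenvalue of $H(1/Z)$ in $\mathcal H_l^\pm$, and*
$$n-0.65\le\nu_{nl}^\pm\le n+0.34 . \tag{3.1}$$

• *If $l\ge1$, then $E_{nl}^\pm$ is a simple eigenvalue in $\mathcal H_l^\pm$ for every $Z>1$, and*
$$\sqrt{(l+\tfrac12)^2-\tfrac4{3Z}}\le\nu_{nl}^\pm-n+l+\tfrac12\le\sqrt{(l+\tfrac12)^2+\tfrac4{3Z}} . \tag{3.2}$$

**Remark 3.1.** • For $Z\ge2$ the trial function $\varphi\otimes\varphi$ gives $E_{10}^+\le-1+\frac58\lambda\le-\frac{11}{16}$. All the other levels are at least $-\frac58$, since $H(\lambda)\ge H(0)$.

• The intervals (3.1) are pairwise disjoint. Above the ground state, the discrete spectrum is therefore a union of separated shells. The $n$-th one consists of $2n$ terms, that is, of $4n^2$ states when spin is counted.

### 3.2. The case of non-zero angular momentum

Let $l\ge1$, $\lambda<1$, and define $\sigma_\pm>0$ by $\sigma_\pm(\sigma_\pm+1)=l(l+1)\pm\frac43\lambda$.

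Set $\widetilde M=r+\frac1r+\frac12\ge M+\frac12$ and choose $g=u/\widetilde M$ in (2.2). By Lemma 2.1 (ii), the bracket in (2.2) is at least $\int u^2/\widetilde M$. Moreover
$$r^2\Big(\frac1r-\frac1{\widetilde M}\Big)=\frac{r(r+2)}{2r^2+r+2}\le\frac23,$$
the last inequality being equivalent to $(r-2)^2\ge0$. Hence $q_\varepsilon(\psi)\ge\langle u,(C_{\sigma_-}-\varepsilon)u\rangle$.

In the other direction, Lemma 2.1 (i) and the bound $r^4e^{-2r}\le16e^{-4}$ give $K_l(u)\le\frac23\int u^2/r^2$. As $J\le1/r$, formula (2.1) yields $q_\varepsilon(F_u)\le\langle u,(C_{\sigma_+}-\varepsilon)u\rangle$.

It follows that $n-l+\sigma_-\le\nu_{nl}^\pm\le n-l+\sigma_+$, which is (3.2). These bounds are weakest for $l=1$, and they imply
$$n-0.55<\nu_{nl}^\pm<n+0.4\quad\text{if }Z>1,\qquad |\nu_{nl}^\pm-n|<\tfrac14\quad\text{if }Z\ge2 . \tag{3.3}$$

### 3.3. Lower bounds for the $S$ states

In this paragraph and the next, $l=0$ and $\lambda\le\frac12$. Both series will be compared with the operator
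$$L=-\frac12\partial_r^2+U,\qquad U=B-\frac1r+\frac\lambda M .$$

**Lemma 3.2.** *Let $\psi\in H^1$ belong to $\mathcal H_0^-$, or belong to $\mathcal H_0^+$ and be orthogonal to $\varphi\otimes\varphi$. Write $\Pi\psi=F_u$ with $u\perp u_0$, and let $v=Tu$. Then $q_\varepsilon(\psi)\ge\langle v,(L-\varepsilon)v\rangle$.*

*Proof.* By Proposition 2.2 (ii), it suffices to find $g$ for which the bracket in (2.2) is at least $\int v^2/M$.

For the singlet we take $g=u/M$. Then $X_0(g)\le0$ by Lemma 2.1 (iii), so the bracket is at least $\int u^2/M$. Since $1/M$ is decreasing, (2.3) shows that $\int u^2/M\ge\int v^2/M$.

For the triplet we take $g=T^{-1}(v/M)\in u_0^\perp$, so that $\langle u,g\rangle=\int v^2/M$. By (2.3), Lemma 2.1 (iii) and Proposition 2.2 (iii),
$$\int Mg^2-X_0(g)\le\int\frac{v^2}M-\int\Big(\frac{M'}I-\frac89\Big)Q_g^2\le\int\frac{v^2}M .\qquad∎$$

**Lemma 3.3.** *Let $\sigma=\frac7{20}$. The $k$-th eigenvalue of $L$ is at least $-z^2/\big(2(k+\sigma)^2\big)$.*

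*Proof.* We compare $L$ with the translate of $C_\sigma$ to $(1,\infty)$, whose potential is
$$\widetilde U=\frac{\sigma(\sigma+1)}{2(r-1)^2}-\frac z{r-1},\qquad \frac{\sigma(\sigma+1)}2=0.23625 .$$

• *The region $r\ge2$.* From $1/M\ge1/r-1/(r^3+r)$ and $\lambda\le\frac12\le z$ we deduce
$$(r-1)^2\Big(U+\frac z{r-1}\Big)\ge(r-1)^2B+\gamma(r),\qquad\gamma(r)=\frac12-\frac{r^2-r+1}{r^3+r}.$$
The function $\gamma$ is increasing, with $\gamma(2)=0.2$ and $\gamma(\frac52)>0.237$. We have $B>0$ everywhere, and $B>0.14$ on $[2,\frac52]$. Thus $U\ge\widetilde U$ on $[2,\infty)$.

• *The region $r\le2$.* There $M\le\frac52$, so
$$2U\ge\frac6{r^2}-\frac2r-\frac23+\frac45(1-z).$$
The function $\beta=\frac3r-\frac13-\frac{zr}6$ satisfies, for $r\le2$,
$$\beta'+\beta^2\le\frac6{r^2}-\frac2r+\frac19-\frac{17z}{18}+\frac{z^2}9\le2U+\frac{10z^2-13z-2}{90}\le2U .$$
Expanding $\int_0^2(v'-\beta v)^2\ge0$, we obtain for all $v\in H_0^1(0,\infty)$
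$$\int_0^2(v'^2+2Uv^2)\ge\Big(\frac76-\frac z3\Big)v(2)^2. \tag{3.4}$$

• *Matching.* The ground state of $-\frac12\partial_r^2+\widetilde U$ is $y=(r-1)^{\sigma+1}e^{-z(r-1)/(\sigma+1)}$; let $\varepsilon_1$ be its energy. Since $z\ge\frac9{20}$,
$$\frac{y'(2)}{y(2)}=\frac{27}{20}-\frac{20z}{27}\le\frac76-\frac z3 .$$
Define $\tilde v=v$ on $[2,\infty)$ and $\tilde v=v(2)y/y(2)$ on $(1,2)$. For $\varepsilon_1\le\varepsilon<0$, an integration by parts gives
$$\int_1^2\big(\tilde v'^2+2(\widetilde U-\varepsilon)\tilde v^2\big)\le\frac{y'(2)}{y(2)}\,v(2)^2 .$$
With (3.4), this shows that $\langle\tilde v,(-\frac12\partial_r^2+\widetilde U-\varepsilon)\tilde v\rangle\le\langle v,(L-\varepsilon)v\rangle$. The index of $L-\varepsilon$ is therefore at most that of $C_\sigma-\varepsilon$. We conclude by taking for $\varepsilon$ the $k$-th eigenvalue of $C_\sigma$. ∎

### 3.4. The exchange term of the singlet $S$ states

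For $l=0$ the estimate of Lemma 2.1 (i) is too weak. However, most of $K_0$ is of rank one, and can be absorbed by the last term of (2.1).

**Lemma 3.4.** *For all $u\in H_0^1(0,\infty)$,*
$$K_0(u)\le\frac{15}{16}\langle u_0,u\rangle^2+\frac9{20}\int\frac{u^2}{r^2}.$$

*Proof.* Consider the probability measure $d\mu=\frac43r^4e^{-2r}dr$, and the nonnegative operator $\mathcal K$ on $L^2(\mu)$ with kernel $1/r_>$. Writing $u=r^2u_0g$, we have
$$K_0(u)=9\langle g,\mathcal Kg\rangle_\mu,\qquad\langle u_0,u\rangle=3\langle g,1\rangle_\mu,\qquad\int\frac{u^2}{r^2}=3\|g\|_\mu^2 .$$
One computes $\operatorname{tr}\mathcal K=\int r^{-1}d\mu=\frac12$ and
$$\mathcal K1=\frac1r\Big(1-e^{-2r}\big(1+\tfrac32r+r^2+\tfrac13r^3\big)\Big).$$
Consequently
$$a:=\langle1,\mathcal K1\rangle_\mu=\frac{93}{256},\qquad\|\mathcal K1\|_\mu^2=\frac43\Big(\frac14-\frac{51}{256}+\frac{16781}{314928}\Big)<0.139 ,$$
so that $\|\mathcal K1-a\|_\mu^2<0.0071$.

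The compression of $\mathcal K$ to $1^\perp$ has norm at most its trace, which is $\frac12-a=\frac{35}{256}$. We decompose $g$ into a constant and a function orthogonal to $1$, and maximize over the constant. This gives
$$\langle g,\mathcal Kg\rangle_\mu-\frac{15}{16}\langle g,1\rangle_\mu^2\le\Big(\frac{35}{256}+\frac{0.0071}{\frac{15}{16}-a}\Big)\|g\|_\mu^2\le0.15\,\|g\|_\mu^2,$$
which is the required inequality. ∎

### 3.5. Proof of Theorem 1

In view of Paragraph 3.2, it remains to prove (3.1) for $l=0$. By Lemma 3.2, $E_{n0}^\pm+\frac12$ is at least the $(n-1)$-th eigenvalue of $L$; for the singlet, the shift by one comes from the constraint $\psi\perp\varphi\otimes\varphi$. Lemma 3.3 then gives $\nu_{n0}^\pm\ge n-0.65$.

For the triplet, (2.1) gives $q_\varepsilon(F_u)\le\langle u,(C_0-\varepsilon)u\rangle$ on the hyperplane $u\perp u_0$. Hence $\nu_{n0}^-\le n$.

For the singlet, let $\sigma=0.34$ and $\varepsilon=-z^2/\big(2(n+\sigma)^2\big)$. Since $n\ge2$,
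$$\frac12+\varepsilon-\frac{15}{16}\lambda\ge\frac12-\frac{z^2}8-\frac{15}{16}\lambda=\frac{(1-2\lambda)(6+\lambda)}{16}\ge0 .$$
We also have $\frac9{20}\lambda\le\frac12\sigma(\sigma+1)$. By (2.1) and Lemma 3.4, $q_\varepsilon(F_u)\le\langle u,(C_\sigma-\varepsilon)u\rangle$ for all $u$. The map $u\mapsto F_u$ is injective in this case, so $\nu_{n0}^+\le n+0.34$.

Finally, the intervals in (3.1) are disjoint for distinct $n$, and so are those in (3.3). Together with the bound on the ground state in Remark 3.1, this shows that the eigenvalues are simple. ∎

## 4. Accidental degeneracies

We turn to coincidences between different series. The levels are analytic functions of $\lambda$, so two of them either agree identically or meet at isolated points, and the first case can be excluded by an expansion at one end of the parameter range. This kind of argument is well known: see L. Hillairet and C. Judge [11] for multiplicities of eigenvalues, or I. Gallagher and L. Saint-Raymond [8] for wave resonances. The difficulty here is that all the levels of a shell merge at $\lambda=0$. Their slopes must therefore be compared for every $n$.

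### 4.1. Statement of the results

**Theorem 2 (No accidental degeneracy for generic $Z$).** *There is a countable set $\mathcal N\subset(1,\infty)$ such that, for all $Z\in(1,\infty)\setminus\mathcal N$, each discrete eigenvalue of $H(1/Z)$ carries exactly one term. Moreover, for each $n\ge2$, the $2n$ levels of the $n$-th shell are distinct for all but finitely many $Z\ge2$.*

**Theorem 3 (Existence of exceptional charges).** *For every $n\ge2$ there is some $Z>1$ for which the terms $n\,^1S$ and $n\,^3P$ have the same energy, that is, $E_{n0}^+=E_{n1}^-$.*

Both proofs rely on the following result.

**Proposition 4.1.** *Fix $n\ge2$ and let $e_l^\pm=\frac{d}{d\lambda}E_{nl}^\pm(0)$. Then*
$$e_0^-<e_1^-<e_0^+<e_2^-<\dots<e_{n-1}^-<\frac1{n^2}<e_{n-1}^+<\dots<e_1^+ ,$$
*where the terms with $l\ge2$ are absent if $n=2$.*

These slopes are classical quantities [9], [4], and have been tabulated for a number of $S$, $P$ and $D$ states [18]. We need their order for all $n$ and $l$.

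### 4.2. Hydrogenic integrals

Fix $n\ge2$, and let $u_{nl}$ be the normalized eigenfunction of $h_l$ with eigenvalue $-1/(2n^2)$. Since $E_{nl}^\pm(0)$ is simple in $\mathcal H_l^\pm$, first order perturbation theory gives
$$n^3\Big(e_l^\pm-\frac1{n^2}\Big)=-p_l\pm k_l,\qquad p_l=n^3\int e^{-2r}\Big(1+\frac1r\Big)u_{nl}^2,\qquad k_l=n^3K_l(u_{nl}). \tag{4.1}$$
We set $p_n=k_n=0$, and introduce the notation
$$\xi=\frac1{n^2}\le\frac14,\qquad\omega_j=\prod_{i=1}^j(1-i^2\xi),$$
$$t_j=\Big(\frac{n-1}{n+1}\Big)^n\frac{\omega_j}{(1-\xi)^{j+1}},\qquad a_{lj}=\frac1{(j-l)!\,(j+l+1)!}.$$
Thus $t_j>0$ for $j<n$, and $t_j=0$ for $j\ge n$. Since $1-4\xi\le(1-\xi)^4$,
$$t_1=t_0,\qquad t_j\le(1-\xi)^3t_{j-1}\quad\text{for }j\ge2. \tag{4.2}$$

**Lemma 4.2.** *With sums running over $j\ge l$, one has*
$$p_l=\sum a_{lj}t_j\Big(1+\frac j{1-\xi}\Big),\qquad n^3\int e^{-2r}u_{nl}^2=\sum a_{lj}t_j\frac j{1-\xi}, \tag{4.3}$$
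$$n^3\int r^2e^{-2r}u_{nl}^2=\sum a_{lj}t_j\frac{c_j}{(1-\xi)^3}, \tag{4.4}$$
*where $c_j=j^3+\frac32j^2-j-1+\xi\big(\frac32j^2+3j+1\big)\le j^2(j+2)$.*

*Proof.* With $m=n-l-1$, $\alpha=2l+1$ and $y=2r/n$, we have
$$u_{nl}^2=\frac{m!}{n^2(m+\alpha)!}\,y^{\alpha+1}e^{-y}L_m^\alpha(y)^2 .$$
We use two classical formulas for Laguerre polynomials (see [6, §10.12]):
$$L_m^\alpha(y)^2=\frac{(m+\alpha)!}{m!}\sum_{i=0}^m\frac{y^{2i}L_{m-i}^{\alpha+2i}(2y)}{i!\,(i+\alpha)!},$$
$$\int_0^\infty y^\alpha e^{-sy}L_m^\alpha(cy)\,dy=\frac{(m+\alpha)!}{m!}\frac{(s-c)^m}{s^{m+\alpha+1}}. \tag{4.5}$$
Setting $j=l+i$, they give for $\tau$ near $1$
$$n^3\int e^{-2\tau r}u_{nl}^2\,\frac{dr}r=\sum a_{lj}\,\omega_j\,f_j(\tau),\qquad f_j(\tau)=\Big(\frac{n\tau-1}{n\tau+1}\Big)^n(\tau^2-\xi)^{-j-1}.$$

It remains to apply $\partial=-\frac12\frac d{d\tau}$ once and three times. We have $\partial\log f_j=\frac{(j+1)\tau-1}{\tau^2-\xi}$. The values $\kappa_i$ of $\partial^i\log f_j$ at $\tau=1$ are therefore
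$$\kappa_1=\frac j{1-\xi},\qquad\kappa_2=\frac{j-1+(j+1)\xi}{2(1-\xi)^2},\qquad\kappa_3=\frac{j-2+(3j+2)\xi}{2(1-\xi)^3},$$
and $\partial^3f_j/f_j=\kappa_1^3+3\kappa_1\kappa_2+\kappa_3=c_j/(1-\xi)^3$. ∎

**Lemma 4.3.** *The exchange integrals satisfy*
$$k_0=\frac4{(1-\xi)^2}\sum_{j\ge1}j\,a_{1j}t_j, \tag{4.6}$$
$$k_1\le2.05\,t_0,\qquad k_l\le\frac{7(l+2)}{(2l+1)!}\,t_{l-1}\quad\text{for }l\ge2, \tag{4.7}$$
*and, for $l<n$, any $b>0$ and $s=1+b$,*
$$k_l\ge\frac{2^{4l+9}\,b^{2l+1}\,\omega_l}{(2l+2)!}\;\frac{((l+1)s-1)^2}{(s^2-\xi)^{2l+4}}\Big(\frac{ns-1}{ns+1}\Big)^{2n}. \tag{4.8}$$

*Proof.* • Let $u=u_{n0}$. We have $K_0(u)=\int Q_u^2\,r^{-2}dr$, and the radial equations give
$$(1-\xi)Q_u=u_0'u-u_0u'=u_0\Big(-\partial_r+\frac1r-1\Big)u=\pm\sqrt{1-\xi}\;u_0u_{n1},$$
where the last equality is the usual ladder relation. Thus $K_0(u)=\frac4{1-\xi}\int e^{-2r}u_{n1}^2$, and (4.6) follows from (4.3).

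• The upper bounds come from Lemma 2.1 (i) and (4.4). If $l\ge2$, the sum (4.4) is at most $t_{l-1}\sum a_{lj}j^2(j+2)$, by (4.2). The ratio of the terms of rank $j+1$ and $j$ in this series is at most $\frac1{2(j+1-l)}$. Hence
$$k_l\le\frac{16}{(2l+1)^2}\,e^{1/2}\,\frac{l^2(l+2)}{(2l+1)!}\,t_{l-1}\le\frac{7(l+2)}{(2l+1)!}\,t_{l-1}.$$
If $l=1$ and $n=2$, the sum (4.4) equals $\frac{20}{27}t_0$. If $l=1$ and $n\ge3$, its first term is at most $0.27\,t_0$, and the others add up to at most $0.88\,t_0$. In both cases $k_1\le\frac{16}9\cdot1.15\,t_0\le2.05\,t_0$.

• For the lower bound we take $w=r^{l+1}e^{-br}$ in Lemma 2.1 (i). Then
$$\langle w,D_lw\rangle=\frac{(2l+2)!}{4(2b)^{2l+1}},$$
while differentiating (4.5) with respect to $s$ leads to
$$n^3\langle e^{-r}u_{nl},w\rangle^2=2^{2l+4}\,\omega_l\,\frac{((l+1)s-1)^2}{(s^2-\xi)^{2l+4}}\Big(\frac{ns-1}{ns+1}\Big)^{2n}.\qquad∎$$

### 4.3. Proof of Proposition 4.1

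The sequence $p_l$ is decreasing, by (4.3) and the inequality $a_{l+1,j}\le a_{lj}$. In view of (4.1), it is enough to prove that
$$k_l-p_l>k_{l+1}\qquad\text{for }1\le l<n, \tag{4.9}$$
$$k_1-k_0<p_0-p_1<k_0+k_1,\qquad p_0-k_0>p_2+k_2 . \tag{4.10}$$
Indeed (4.9) orders the singlets and the triplets with $l\ge1$, and (4.10) places the two $S$ states among them.

• *Inequality (4.9) for $l\ge2$.* Set
$$S_l=\frac{t_l}{(1-\xi)(2l+1)!}.$$
By (4.2) and (4.3), $p_l\le\frac{t_l}{1-\xi}\sum(j+1)a_{lj}$. The ratio of the terms of rank $j+1$ and $j$ is at most $\frac{l+2}{2(l+1)^2(j+1-l)}\le\frac2{9(j+1-l)}$. As $e^{2/9}<\frac54$, we get
$$p_l\le\tfrac54(l+1)S_l . \tag{4.11}$$
We now use (4.8) with $b=1$. Since $\big(\frac{2n-1}{2n+1}\big)^{2}\ge\frac{n-1}{n+1}$, it gives
$$k_l\ge\frac{(2l+1)^2}{l+1}\Big(\frac{1-\xi}{(1-\xi/4)^2}\Big)^{l+2}S_l .$$
Here $\xi\le(l+1)^{-2}\le\frac19$, so the bracket is at least $(1-\xi)(1+\frac\xi2)\ge1-\frac59\xi$, and $(l+2)\xi\le\frac49$. Its $(l+2)$-th power is therefore at least $\frac{61}{81}$. As $(2l+1)^2\ge\frac{25}9(l+1)^2$, we obtain $k_l\ge2(l+1)S_l$, whence $k_l-p_l\ge\frac94S_l$. On the other hand, (4.7) gives
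$$k_{l+1}\le\frac{7(l+3)}{(2l+2)(2l+3)}S_l\le\frac56S_l .$$

• *Inequality (4.9) for $l=1$.* We use (4.8) with $b=\frac34$ and $s=\frac74$:
$$\frac{k_1}{t_0}\ge900\,\frac{(1-\xi)^2}{(s^2-\xi)^6}\Big(\frac{ns-1}{ns+1}\Big)^{2n}\Big(\frac{n+1}{n-1}\Big)^n=900\,s^{-12}e^{-2/7}\exp\Big(\sum_{j\ge1}\gamma_j\xi^j\Big),$$
where
$$\gamma_j=\frac2{2j+1}-\frac2j+s^{-2j}\Big(\frac6j-\frac4{(2j+1)s}\Big).$$
We have $\gamma_1>\frac13$, and $\gamma_j\ge-\frac35$ for $j\ge2$, so the series is positive for $\xi\le\frac14$. Since $900\,s^{-12}e^{-2/7}=0.8197\ldots$, this proves
$$k_1\ge0.819\,t_0 . \tag{4.12}$$
By (4.2) and (4.3),
$$p_1\le t_0\Big(\frac7{18}+\sum_{j\ge2}(j+1)a_{1j}\Big)\le0.532\,t_0 .$$
Therefore $k_1-p_1\ge0.287\,t_0>\frac7{30}t_0\ge k_2$.

• *Inequalities (4.10).* From (4.3) we get
$$p_0-p_1=\sum_{j\ge0}\frac{2\,t_j}{j!\,(j+2)!}\Big(1+\frac j{1-\xi}\Big).$$
With (4.2) and $\sum_{j\ge2}\frac{2(j+1)}{j!(j+2)!}<0.137$, this gives
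$$\frac53t_0\le p_0-p_1\le t_0\Big(1.804+\frac\xi{3(1-\xi)}\Big).$$
Keeping the first two terms of (4.6), and using $\xi\le\frac14$, we find
$$k_0\ge t_0\frac{1-2\xi}{(1-\xi)^3}\ge t_0\Big(1+\frac\xi{3(1-\xi)}\Big).$$
By (4.12), it follows that $k_0+k_1>p_0-p_1$. By (4.7), $k_1-k_0\le1.05\,t_0<p_0-p_1$.

Finally, (4.6) and (4.2) give $k_0\le t_0\big(\frac{32}{27}+4\sum_{j\ge2}ja_{1j}\big)\le1.58\,t_0$, while $p_0\ge2t_0$. By (4.7) and (4.11),
$$p_2+k_2\le\Big(\frac1{32}+\frac7{30}\Big)t_0<0.42\,t_0\le p_0-k_0 .\qquad∎$$

### 4.4. Proof of Theorem 2

In each sector $\mathcal H_l^\pm$, the operators $H(\lambda)$ form a self-adjoint analytic family of type (A). We use Rellich's theorem [13, Chapter VII, §3] in the following form. If $E$ is an isolated eigenvalue of multiplicity $m$ at $\lambda_0$, then near $(\lambda_0,E)$ the spectrum, counted with multiplicity, is given by $m$ analytic functions, with analytic orthonormal eigenvectors. These functions are increasing, since their derivatives are expectation values of $|x_1-x_2|^{-1}$.

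• *The range $Z\ge2$.* By Theorem 1 and Remark 3.1, each $E_{nl}^\pm$ is simple in its sector for $\lambda\in(0,\frac12]$, and this also holds at $\lambda=0$. It is thus analytic on a neighbourhood of $[0,\frac12]$. By Proposition 4.1, two different levels of the same shell are different functions. They therefore agree at finitely many points of that interval. Levels of different shells never agree there.

• *The range $1<Z<2$.* Let $\lambda_0\in(\frac12,1)$, and let $E(\cdot)$ be one of the analytic functions attached to an eigenvalue $E(\lambda_0)<-\frac12$ in a given sector. We continue it towards smaller $\lambda$.

Suppose that it has been continued, as an eigenvalue, to $(\lambda_1,\lambda_0]$ with $\lambda_1\ge0$. By monotonicity it has a limit at $\lambda_1$, which lies in $[-1,E(\lambda_0)]$. This limit belongs to the spectrum, and it is a discrete eigenvalue because the threshold $-\frac12$ does not depend on $\lambda$. By Rellich's theorem at $\lambda_1$, the function $E$ coincides with one of finitely many analytic functions, and so extends beyond $\lambda_1$. It thus extends to $[0,\lambda_0]$, and on $[0,\frac12]$ it equals one of the $E_{nl}^\pm$.

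Along this continuation, the number of Rellich functions identical to $E$ is locally constant. It equals $1$ on $[0,\frac12]$, hence also at $\lambda_0$. The discrete eigenvalues at $\lambda_0$ in the sector, counted with multiplicity, are therefore values of the continuations of pairwise different $E_{nl}^\pm$.

There are countably many such continuations. Any two of them, in the same sector or not, differ in their value or their slope at $\lambda=0$, and so agree on a countable set only. We take for $\mathcal N$ the set of the corresponding charges. ∎

### 4.5. Proof of Theorem 3

By Proposition 4.1, $E_{n1}^-<E_{n0}^+$ for small $\lambda>0$. Both sides are continuous on $[0,1)$, and $E_{n1}^-<-\frac12$. It is therefore enough to show that the order is reversed as $z\to0$.

The ion $\mathrm H^-$ is bound (H. Bethe [3]), which means that $H(1)$ has an eigenvalue below $-\frac12$ in $\mathcal H_0^+$. By density, we may fix $\psi_0\in\mathcal H_0^+\cap C_c^\infty$ such that $\langle\psi_0,(H(1)+\frac12)\psi_0\rangle<0$.

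Let $\varepsilon=-z^2/\big(2(n-\frac35)^2\big)$, and let $u$ belong to the span of the first $n-1$ eigenfunctions of $C_0$. By scaling, $|u(r)|\le Cz^{3/2}r\|u\|$. Hence $K_0(u)\le Cz^3\|u\|^2$, and the $L^2$ norm of $F_u$ on the support of $\psi_0$ is at most $Cz^{3/2}\|u\|$. Using (2.1), we find constants $c,C>0$, depending on $n$, such that for small $z$ and all real $a$
$$q_\varepsilon(a\psi_0+F_u)\le-c\,a^2+Cz^{3/2}|a|\,\|u\|-(cz^2-Cz^3)\|u\|^2 .$$
For $z$ small enough, the right-hand side is negative unless $(a,u)=0$. The index of $q_\varepsilon$ is then at least $n$, so that $\nu_{n0}^+<n-0.6$. By (3.3), $\nu_{n1}^->n-0.55$. Thus $E_{n0}^+<E_{n1}^-$ for $\lambda$ close to $1$, which completes the proof. ∎
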